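# Asynchronous tâtonnement: large steps and tight convergence rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheung and Cole proved that asynchronous tâtonnement converges in complementary-CES and Leontief Fisher markets for step sizes up to about 1/25. They gave no rate for Leontief markets. In their model we prove convergence for every step size below 1/2. If sellers use time-averaged excess demand, every step size below 1 works, and this threshold is optimal. We allow arbitrary mixtures of Leontief, complementary and substitute CES buyers, with a step size that scales inversely with the largest elasticity.

The potential gap is always $O(1/t^2)$, and the prices converge to a single equilibrium. Convergence is linear if that equilibrium is strictly complementary. Otherwise the bound $O(1/t^2)$ is tight. The best previous bound for Leontief markets was $O(1/t)$, and it required synchronous updates.

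## 1. Model and results

### 1.1 The market

There are $n$ goods, each in unit supply. Buyer $i$ has a budget $B_i>0$ and a CES utility with parameter $\rho_i\in[-\infty,1)$. Put
$$\sigma_i=\frac1{1-\rho_i}\in[0,\infty),\qquad \theta_i=1-\sigma_i,\qquad E=\max\{1,\max_i\sigma_i\}.$$
Leontief buyers have $\sigma_i=0$. Goods are complements for buyers with $\sigma_i\le1$ and substitutes for buyers with $\sigma_i\geq1$.

For some nonzero vector $c_i\ge0$, buyer $i$'s cost of one unit of utility is
$$C_i(p)=\Big(\sum_{j:\,c_{ij}>0} c_{ij}p_j^{\theta_i}\Big)^{1/\theta_i}.$$
For $\theta_i=0$ this means $\prod_jp_j^{c_{ij}}$, with $\sum_jc_{ij}=1$. Demand and excess demand are
$$x_{ij}(p)=B_i\,\partial_j\log C_i(p)=B_ic_{ij}\,p_j^{-\sigma_i}C_i(p)^{-\theta_i},\qquad z_j(p)=\sum_ix_{ij}(p)-1. \tag{1}$$

Let $N$ be the set of goods wanted by some non-Leontief buyer. These functions are smooth on
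$$\mathcal D=\{p\ge0:\ p_j>0\text{ for }j\in N,\ \ c_i\cdot p>0\text{ for all Leontief }i\}.$$
The set of equilibria is $P^*=\{p\in\mathcal D:z(p)\le0,\ p\cdot z(p)=0\}$. It is standard (see [4]) that $P^*$ is nonempty and is the set of minimizers of the convex potential
$$\phi(p)=\sum_jp_j-\sum_iB_i\log C_i(p),\qquad \nabla\phi=-z .$$
Write $\Gamma(p)=\phi(p)-\min\phi$. An equilibrium $p$ is *degenerate* if $p_j=z_j(p)=0$ for some $j$.

### 1.2 The dynamics

Updates $e=1,2,\dots$ occur at times $0<t_1\le t_2\le\cdots\to\infty$, with ties ordered arbitrarily. Put $t_0=0$. Update $e$ changes the price of good $j(e)$. Let $\pi(e)$ be the previous update of that good, or $0$ if there is none. Every good is updated infinitely often, and
$$\ell_e:=t_e-t_{\pi(e)}\in(0,1].$$

Let $p(t)$ be the price vector after all updates at times $\le t$. All initial prices are positive. At update $e$ the seller observes
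$$\tilde z_e=\int z_{j(e)}(p(s))\,d\mu_e(s),$$
where $\mu_e$ is a probability measure on $(t_{\pi(e)},t_e)$. She then sets
$$p_{j(e)}\leftarrow p_{j(e)}(1+\ell_ev_e),\qquad v_e=\lambda_e\min\{\tilde z_e,1\}. \tag{2}$$
The step sizes $\lambda_e$ may vary arbitrarily in a fixed interval $[\lambda_0,\lambda]$ with $\lambda_0>0$. A *run* is any trajectory of this form.

We consider two kinds of observation, indexed by a number $b$.

* **Arbitrary observations ($b=2$).** The measures $\mu_e$ are arbitrary, so $\tilde z_e$ is any value between the minimum and maximum excess demand since the previous update. With $\lambda_e=\lambda$, this is exactly the model of [1].
* **Averaged observations ($b=1$).** Each $\mu_e$ is uniform, as in the ongoing markets of [3, 5]. This includes synchronous tâtonnement.

### 1.3 Best previous results

**Asynchronous updates.** Cheung and Cole [1] prove linear convergence in complementary-CES markets, and convergence without a rate in Leontief markets, for $\lambda\le1/25.5$. Their earlier version [2] allows $\lambda\le1/23.46$. For general CES markets without Leontief buyers, [1] proves linear convergence for $\lambda\le1/(26E)$. Earlier analyses covered gross substitutes, with steps of order $1/E$ [3], and mild complements, with $-1<\rho_i\le 0$ [5].

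**Synchronous updates.** For Leontief markets, Cheung, Cole and Devanur [4] prove $\Gamma=O(1/t)$ and give an example with $\Gamma=\Omega(1/t^2)$. Later general analyses [7, 8] also give order $1/t$ in this case. Goktas, Areyan Viqueira and Greenwald [6] suggested, on the basis of experiments, that entropic tâtonnement achieves $O(1/t^2)$ in Leontief markets.

### 1.4 The new result

Define
$$L=\max_i\big(\sigma_i+b\,|1-\sigma_i|\big)\ \ge 1 .$$

**Theorem 1.** *Suppose $\lambda<1/L$.*

**(a)** *There is a constant $K$, depending only on the market, $p(0)$, $\lambda_0$ and $\lambda$, such that every run satisfies*
$$\Gamma(p(t))\le K/t^2,\qquad \operatorname{dist}(p(t),P^*)\le K/t\qquad(t\ge1).$$
*Moreover, $p(t)$ converges to a single equilibrium $p^\infty$.*

**(b)** *If $p^\infty$ is nondegenerate, then $\Gamma(p(t))$ and $\|p(t)-p^\infty\|$ decay exponentially. If all equilibria are nondegenerate, as happens when there is no Leontief buyer, the constants are independent of the run.*

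**(c)** *If $p^\infty$ is degenerate, then both bounds in (a) are tight for that run:*
$$\limsup_{t\to\infty} t^2\,\Gamma(p(t))>0,\qquad \limsup_{t\to\infty} t\,\operatorname{dist}(p(t),P^*)>0.$$

The admissible step sizes compare as follows.

| Market | Previous [1, 2] | New: arbitrary observations | New: averaged observations |
|---|---|---|---|
| Complementary CES or Leontief | $\lambda\le1/23.46$ | $\lambda<1/2$ | $\lambda<1$ |
| Mixed CES | $\lambda\le1/(26E)$, no Leontief buyers | $\lambda<1/\max\{2,3E-2\}$ | $\lambda<1/(2E-1)$ |

No step size $\lambda>1$ is admissible. If the initial prices are large, then $z_j<-1/\lambda$, and the first synchronous update makes prices negative. So in the first row the averaged threshold is optimal, and the threshold for arbitrary observations is within a factor 2 of optimal.

Case (c) does occur. Take two Leontief buyers with unit budgets, $c_1=(1,\frac12)$ and $c_2=(1,\frac32)$. The unique equilibrium is $(2,0)$, and $z=0$ there.

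We also obtain the rate suggested in [6], for small constant steps.

**Corollary 2.** *Fix a Leontief market and positive initial prices. For every sufficiently small constant $\gamma>0$, synchronous entropic tâtonnement $p_j\leftarrow p_j\exp(\gamma z_j(p))$ satisfies the conclusions of Theorem 1.*

Two limitations remain. We do not settle $1/2\le\lambda\le1$ for arbitrary observations, or the endpoint $\lambda=1$ for averaged observations. Also, $K$ is not explicit and may be large, so the known synchronous $O(1/t)$ bounds can be better for small $t$.

**Method.** As in [1], we charge the errors caused by stale observations to other updates. Unlike [1], we do this separately for each buyer, and we use no Lipschitz estimates to determine the step size (Sections 2 and 3). The rates then follow from a Łojasiewicz-type inequality and a uniform bound on the time spent near non-equilibrium rest points (Sections 4 and 5).

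## 2. A two-sided inequality for stale shares

For $c\ge0$ and $1+cv>0$, let
$$g_c(v)=\frac v{1+cv}.$$
This function is increasing and concave in $v$, and nonincreasing in $c$.

Fix a schedule of updates and measures $\mu_e$. Let $a^0\in\mathbb R^n_+$ be nonzero. Let $u_e$ be numbers with $|u_e|<1/b$, only finitely many of them nonzero. Obtain $a^e$ from $a^{e-1}$ by multiplying coordinate $j(e)$ by $1+\ell_eu_e$. Write
$$S_k=\sum_ja^k_j,\qquad a_e=a^{e-1}_{j(e)},\qquad \delta_e=S_e-S_{e-1}=a_e\ell_eu_e .$$
Let $S_\infty$ be the final value of $S_k$, and put $S(s)=S_k$ for $t_k\le s<t_{k+1}$. The *observed share*
$$w_e=\int\frac{a_e}{S(s)}\,d\mu_e(s)$$
is a convex combination of the numbers $a_e/S_k$ with $\pi(e)\le k<e$.

For each $k$, every good has exactly one update $e$ with $\pi(e)\le k<e$. Hence
$$\sum_{e:\ \pi(e)\le k<e}a_e=S_k. \tag{3}$$

**Proposition 3.** *For either kind of observation,*
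$$\log(S_\infty/S_0)\ \ge\ \sum_e\ell_ew_e\,g_b(u_e). \tag{4}$$
*If $b=1$, or if $b=2$ and all $u_e\ge-1/3$, then also*
$$-\log(S_\infty/S_0)\ \ge\ \sum_e\ell_ew_e\,g_b(-u_e). \tag{5}$$

### 2.1 Proof for averaged observations

Interpolate each coordinate linearly between its own updates, and let $\hat S(s)$ be the sum of the interpolated coordinates. This function is continuous and piecewise linear. It starts at $S_0$ and eventually equals $S_\infty$.

Fix $s\in(t_k,t_{k+1})$. In this subsection, sums range over the updates appearing in (3). We have $\hat S(s)=\sum a_e(1+(s-t_{\pi(e)})u_e)$. Set
$$\alpha=\sum\frac{a_e}{S_k}(u_e)_+,\qquad \beta=\sum\frac{a_e}{S_k}(-u_e)_+,\qquad y=\frac{\hat S(s)}{S_k}.$$
Then $\alpha,\beta\in[0,1)$, $y\in[1-\beta,1+\alpha]$ and $(\log\hat S)'(s)=(\alpha-\beta)/y$. We claim that
$$\frac\alpha{1+\alpha}-\frac\beta{1-\beta}\ \le\ \frac{\alpha-\beta}y\ \le\ \frac\alpha{1-\alpha}-\frac\beta{1+\beta}.$$
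The left inequality holds term by term. For the right one, the middle expression is at most $(\alpha-\beta)/(1-\alpha)$ if $\alpha\ge\beta$, and at most $(\alpha-\beta)/(1+\beta)$ otherwise. Both bounds are at most the right side.

The left side equals $g_1(\alpha)+g_1(-\beta)$, and the right side equals $-g_1(-\alpha)-g_1(\beta)$. Jensen's inequality therefore gives
$$\sum\frac{a_e}{S_k}g_1(u_e)\ \le\ (\log\hat S)'(s)\ \le\ -\sum\frac{a_e}{S_k}g_1(-u_e).$$
Integrating over $s$ proves (4) and (5). ∎

### 2.2 Two lemmas for arbitrary observations

Now $|u_e|<1/2$. Define
$$\kappa_f=\frac{a_f\ell_fu_f^2}{S_{f-1}S_f},\qquad Q^\pm(k,m)=\sum_{k<f\le m,\ \pm u_f>0}\kappa_f .$$

**Lemma 4.** *Let $k\le m$ and $t_m-t_k\le1$.*

**(a)** $S_m\,Q^+(k,m)\ge2\big(\sqrt{S_m/S_k}-1\big)_+^2$.

**(b)** *If $S_k=\max_{k\le h\le m}S_h$, then $y=S_k/S_m$ lies in $[1,4]$, and $S_k\,Q^-(k,m)\ge\frac12(\log y)^2$.*

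*Proof.* We first show that for any weights $\omega_k\ge\dots\ge\omega_m>0$,
$$\sum_{k<f\le m}a_f\ell_f\,\omega_{f-1}\le2\max_{k\le h\le m}S_h\omega_h. \tag{6}$$
By (3), the terms with $\pi(f)\le k$ total at most $S_k\omega_k$. For each other term, write $\ell_f=\sum_{\pi(f)\le h<f}(t_{h+1}-t_h)$ and use $\omega_{f-1}\le\omega_h$. By (3), these terms total at most $\sum_{k\le h<m}(t_{h+1}-t_h)S_h\omega_h$. This proves (6).

(a) Let $U_h=S_k+\sum_{k<f\le h}(\delta_f)_+$. This sequence is nondecreasing, and $U_h\ge S_h$. By telescoping and Cauchy–Schwarz,
$$\begin{aligned}
2\big(S_k^{-1/2}-S_m^{-1/2}\big)&\le2\big(U_k^{-1/2}-U_m^{-1/2}\big)
\le\sum_{k<f\le m}\frac{(\delta_f)_+}{\sqrt{U_{f-1}U_f}\,\sqrt{U_{f-1}}}\\
&\le Q^+(k,m)^{1/2}\Big(\sum_{k<f\le m}\frac{a_f\ell_f}{U_{f-1}}\Big)^{1/2}.
\end{aligned}$$
The last sum is at most $2$, by (6) with $\omega_h=1/U_h$. This gives (a).

(b) The updates of any one good with indices in $(k,m]$ have total length at most $2$. Each multiplies that coordinate by at least $1-\ell_f/2\ge2^{-\ell_f}$. Hence $y\le4$.

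For $X\ge Y>0$ we have $\log(X/Y)\le(X-Y)/\sqrt{XY}$. Together with Cauchy–Schwarz and (6) for $\omega\equiv1$, this gives
$$\log y\le\sum_{k<f\le m,\ u_f<0}\frac{|\delta_f|}{\sqrt{S_{f-1}S_f}}\le\big(2S_k\,Q^-(k,m)\big)^{1/2}. \qquad∎$$

**Lemma 5.** *For $0\le H<c$ and $Y\ge0$,*
$$HY^2\le\frac H{1-H/c}+c\,(Y-1)_+^2. \tag{7}$$
*For $0\le v<1/2$ and $1\le y\le4$,*
$$(v+v^2)\,y\le\frac v{1-2v}+\frac12(\log y)^2. \tag{8}$$

*Proof.* Inequality (7) is clear for $Y\le1$. For $Y>1$, maximize the concave quadratic $HY^2-c(Y-1)^2$.

For $y\in[1,3]$, apply (7) with $c=1$, $Y=\sqrt y$ and $H=v/(1-v)\ge v+v^2$. This gives
$$(v+v^2)y\le \frac v{1-2v}+(\sqrt y-1)^2.$$
On $[1,3]$ we have $\sqrt y-1\le(\log y)/\sqrt2$, because the left side is convex in $\log y$ and the inequality holds at both endpoints. This proves (8) for $y\le3$.

On $[3,4]$, the right side of (8) minus the left side is concave in $y$. So it remains to check $y=4$. There $\frac12(\log4)^2>0.96$, and
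$$v+(1-2v)(0.96-4v-4v^2)=(2v-0.69)^2+8(v-0.3)^2(v+0.6)+0.0519>0.\qquad∎$$

### 2.3 Proof of Proposition 3 for arbitrary observations

**Proof of (4).** Fix $e$ and put $u=u_e$. We claim that for every $k$ with $\pi(e)\le k<e$,
$$\frac{g_2(u)}{S_k}\le
\begin{cases}\dfrac{u-u^2/2}{S_e}+\dfrac12Q^+(\pi(e),e)&\text{if }u>0,\\[2ex]
\dfrac{u-u^2}{S_e}+Q^-(\pi(e),e)&\text{if }u<0.\end{cases} \tag{9}$$

If $u>0$, let $Y=\sqrt{S_e/S_k}$. By (7) with $c=1$ and Lemma 4(a),
$$g_2(u)Y^2\le\frac u{1+u}+(Y-1)_+^2\le u-\frac{u^2}2+\frac{S_e}2Q^+(\pi(e),e).$$

If $u<0$, it suffices to treat an index $k\in[\pi(e),e)$ that maximizes $S_k$. Since $S_e\le S_{e-1}$, Lemma 4(b) applies with $m=e$. After multiplication by $S_k$, the claim follows from (8) with $v=-u$ and $y=S_k/S_e$.

Now multiply (9) by $a_e\ell_e$, average over $k$ with the weights defining $w_e$, and sum over $e$. By (3) and $\ell_e\le1$,
$$\sum_ea_e\ell_e\,Q^\pm(\pi(e),e)\le\sum_{\pm u_f>0}\kappa_fS_{f-1}=\sum_{\pm u_f>0}\frac{a_f\ell_fu_f^2}{S_f}.$$
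So, for each sign, the negative quadratic terms in (9) pay for the $Q$-terms. We are left with
$$\sum_e\ell_ew_eg_2(u_e)\le\sum_e\frac{\delta_e}{S_e}\le\sum_e\log\frac{S_e}{S_{e-1}},$$
which is (4).

**Proof of (5).** This time we claim that for $\pi(e)\le k<e$,
$$\frac{g_2(-u)}{S_k}\le\frac{-u-u^2}{S_{e-1}}+
\begin{cases}Q^+(\pi(e),e-1)&\text{if }u<0,\\ Q^-(\pi(e),e-1)&\text{if }u>0.\end{cases} \tag{10}$$

If $u=-v<0$, let $Y=\sqrt{S_{e-1}/S_k}$. By (7) with $c=2$, the hypothesis $v\le1/3$, and Lemma 4(a),
$$g_2(v)Y^2\le\frac v{1+3v/2}+2(Y-1)_+^2\le v-v^2+S_{e-1}Q^+(\pi(e),e-1).$$

If $u>0$, it again suffices to treat an index $k$ that maximizes $S_k$. Apply Lemma 4(b) with $m=e-1$, and then (8) with $v=u$.

By (3),
$$\sum_ea_e\ell_e\,Q^\pm(\pi(e),e-1)\le\sum_{\pm u_f>0}\kappa_f(S_{f-1}-a_f)\le\sum_{\pm u_f>0}\frac{a_f\ell_fu_f^2}{S_{f-1}},$$
where the last step uses $S_{f-1}-a_f\le S_f$. Summing (10) as before gives
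$$\sum_e\ell_ew_eg_2(-u_e)\le-\sum_e\frac{\delta_e}{S_{e-1}}\le-\log\frac{S_\infty}{S_0}.\qquad∎$$

## 3. The descent inequality

Let $p_e$ be the price of good $j(e)$ just before update $e$, and let $\Delta_e=p_e\ell_ev_e$ be its change. In the next proposition the numbers $v_e$ need not come from rule (2).

**Proposition 6.** *Consider a positive price path with updates $p_{j(e)}\leftarrow p_{j(e)}(1+\ell_ev_e)$. Suppose $|v_e|<1/L$ for all $e$, and only finitely many $v_e$ are nonzero. Let $\tilde z_e$ be the observations along this path. Then*
$$\phi(p^{\rm end})-\phi(p^{\rm start})\le\sum_e\Delta_e\Big(1-\frac{1+\tilde z_e}{1+Lv_e}\Big). \tag{11}$$

*Proof.* Fix a buyer and drop the index $i$. Suppose first that $\theta\ne0$. We apply Section 2 to the coordinates $c_jp_j^\theta$, so that
$$S=C^\theta,\qquad u_e=\frac{(1+\ell_ev_e)^\theta-1}{\ell_e}.$$

For $|r|<1/L$,
$$\frac r{1+\sigma r}\le\frac{(1+r)^\theta-1}\theta\le r .$$
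The right inequality is concavity. For the left one, write $(1+r)^\theta=(1+r)/(1+r)^\sigma$. By Bernoulli's inequality, $(1+r)^\sigma\le1+\sigma r$ when $\theta>0$, and the reverse holds when $\theta<0$.

Hence $\bar u_e=\operatorname{sign}(\theta)u_e$ satisfies
$$|\theta|\,g_\sigma(v_e)\le\bar u_e\le|\theta|\,v_e .$$
Since $|v_e|<1/(\sigma+b|\theta|)$, it follows that
$$-\frac1b<\bar u_e<\frac{|\theta|}{\sigma+b|\theta|}\le\frac1b.$$
If $\theta<0$ and $b=2$, then $\sigma>|\theta|$, so also $u_e>-1/3$. Thus the hypotheses of Proposition 3 hold. Moreover,
$$g_b(\bar u_e)\ge g_b\big(|\theta|g_\sigma(v_e)\big)=|\theta|\,g_{\sigma+b|\theta|}(v_e)\ge|\theta|\,g_L(v_e).$$
Using (4) if $\theta>0$ and (5) if $\theta<0$, we obtain
$$\log\frac{C(p^{\rm end})}{C(p^{\rm start})}\ge\sum_e\ell_ew_e\,g_L(v_e). \tag{12}$$
For $\theta=0$, (12) holds with $w_e=c_{j(e)}$, because $\log(1+\ell v)\ge\ell v/(1+\ell v)\ge\ell g_L(v)$.

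By (1), $w_e$ is in all cases the $\mu_e$-average of the fraction of the buyer's budget spent on good $j(e)$. The budget-weighted sum of these shares over all buyers is therefore $p_e(1+\tilde z_e)$. Multiplying (12) by $B_i$ and summing over buyers gives (11). ∎

Now consider a run with $\lambda<1/L$. Its prices stay positive, since $|v_e|\le\lambda<1$. Define
$$D_e=\Delta_e\tilde z_e\ge0,\qquad \eta=\frac{1-\lambda L}{1+\lambda L}>0 .$$
The number $v_e$ has the sign of $\tilde z_e$, and $|v_e|\le\lambda\min\{|\tilde z_e|,1\}$. Therefore
$$\Delta_e\Big(1-\frac{1+\tilde z_e}{1+Lv_e}\Big)=-\Delta_e\frac{\tilde z_e-Lv_e}{1+Lv_e}\le-\eta D_e. \tag{13}$$
Applying Proposition 6 to the run stopped at time $T$ gives
$$\Gamma(p(T))+\eta\sum_{t_e\le T}D_e\le\Gamma(p(0)). \tag{14}$$

## 4. Geometry of the potential

From now on, $K$ denotes a positive constant that may change from line to line. It depends only on the market, $p(0)$, $\lambda_0$ and $\lambda$. Norms and distances are in $\ell_1$.

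### 4.1 A compact set containing all runs

We have $C_i(p)\le K\|p\|$. So on the sublevel set $\{p\in\mathcal D:\phi(p)\le\phi(p(0))\}$, the prices and all the $C_i$ are bounded above. The formula for $\phi$ then shows that every $C_i$ is also bounded away from zero there.

By (1), there is $\varepsilon\in(0,\min_jp_j(0)]$ such that, on this sublevel set, $z_j(p)>0$ whenever $j\in N$ and $p_j<\varepsilon$. By (14), every run stays in the sublevel set, so such a price is never lowered. Any other update multiplies a price by at least $1-\lambda$. Thus every run stays in
$$\mathcal K=\{p\in\mathcal D:\ \phi(p)\le\phi(p(0)),\ \ p_j\ge(1-\lambda)\varepsilon\text{ for }j\in N\}.$$
This set is compact and convex, and it contains $P^*$. On it, $\phi$ and $z$ are bounded and Lipschitz.

### 4.2 Strong convexity modulo a linear map

Let $Mp=\big((c_i\cdot p)_{i\text{ Leontief}},\,(p_j)_{j\in N}\big)$. Then $\phi(p)=\sum_jp_j+h(Mp)$ for a smooth function $h$ on the positive orthant. In particular, $z(p)$ depends only on $Mp$.

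The Hessian of $h$ is positive definite. Each Leontief buyer contributes $-B_i\log(\cdot)$ in her own coordinate. For any other buyer, with budget shares $s_j$, the second derivative of $-\log C_i$ in the direction $(p_jy_j)_j$ is
$$\sigma_i\sum_js_jy_j^2+(1-\sigma_i)\Big(\sum_js_jy_j\Big)^2\ge\min\{\sigma_i,1\}\sum_js_jy_j^2 .$$
Every good in $N$ has a positive share for some such buyer. By compactness,
$$\phi(p)\ge\phi(q)-z(q)\cdot(p-q)+\|M(p-q)\|^2/K\qquad(p,q\in\mathcal K). \tag{15}$$

Define
$$G(p)=\sum_jp_jz_j(p)^2,\qquad \Psi=\{p\in\mathcal K:G(p)=0\},\qquad Z=z(\Psi).$$
The points of $\Psi$ are the pseudo-equilibria of [1]. Such a point $q$ is an equilibrium exactly when $z(q)\le0$.

**Lemma 7.** *The set $Z$ is finite.*

*Proof.* If $q,q'\in\Psi$ have the same support, then $z(q)\cdot(q'-q)=z(q')\cdot(q-q')=0$. Adding (15) for both orders of the pair gives $Mq=Mq'$. Hence $z(q)=z(q')$. ∎

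### 4.3 Error bounds

We use Hoffman's theorem [9] in the following form. For matrices $A,A'$ there is a constant $H$, *independent of $d$ and $d'$*, such that whenever the polyhedron $\{q:Aq=d,\ A'q\le d'\}$ is nonempty, every point $p$ is within distance $H(\|Ap-d\|+\|(A'p-d')_+\|)$ of it.

Part (a) of the next lemma is the standard error-bound argument of Luo and Tseng [10]. Parts (b) and (c) are analogues of the Łojasiewicz exponents $3/4$ and $1/2$ found by Ouyang, Liu, Pong and Wang [11] for squared parametrizations. We give direct proofs.

**Lemma 8.**

**(a)** *$\operatorname{dist}(p,P^*)\le K\sqrt{\Gamma(p)}$ for all $p\in\mathcal K$.*

**(b)** *There is $\varepsilon_0>0$ such that $\Gamma(p)\le K\,G(p)^{2/3}$ for all $p\in\mathcal K$ with $\Gamma(p)\le\varepsilon_0$.*

**(c)** *Every nondegenerate equilibrium has a neighbourhood in $\mathcal K$ on which $\Gamma\le K'G$, for some constant $K'$.*

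*Proof.* (a) Fix $p^*\in P^*$ and let $z^*=z(p^*)$. By (15),
$$\Gamma(p)\ge|z^*\cdot p|+\|Mp-Mp^*\|^2/K .$$
It follows that $P^*=\{q\ge0:Mq=Mp^*,\ z^*\cdot q=0\}$, and that $z=z^*$ on $P^*$. Since $\Gamma$ is bounded on $\mathcal K$, the point $p$ violates these equations by at most $K\sqrt{\Gamma(p)}$. Hoffman's theorem gives (a).

(b) Consider the set of $p\in\mathcal K$ for which the polyhedron $\{q\in P^*:q\le2p\}$ is nonempty. This set contains a neighbourhood in $\mathcal K$ of every equilibrium. By compactness it contains $\{p\in\mathcal K:\Gamma(p)\le\varepsilon_0\}$ for some $\varepsilon_0>0$.

For such $p$, apply Hoffman's theorem to this polyhedron. The point $p$ itself satisfies the added constraints. So there is $q\in P^*$ with $\|q-p\|\le K\sqrt{\Gamma(p)}$ and $|q_j-p_j|\le p_j$ for all $j$. By convexity and Cauchy–Schwarz,
$$\Gamma(p)\le z(p)\cdot(q-p)\le\sum_j|z_j(p)|\sqrt{p_j}\sqrt{|q_j-p_j|}\le K\,G(p)^{1/2}\,\Gamma(p)^{1/4}.$$
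This proves (b).

(c) Near a nondegenerate equilibrium there is $c>0$ such that each $j$ has $p_j\ge c$ or $z_j(p)\le-c$. Let $q$ be an equilibrium nearest to $p$. In the first case, (a) gives $z_j(p)(q_j-p_j)\le K\sqrt{G\Gamma/c}$. In the second case, $z_j(p)(q_j-p_j)\le p_j|z_j(p)|\le G/c$. Summing over $j$ gives $\Gamma=O(\sqrt{G\Gamma}+G)$, and hence $\Gamma=O(G)$. ∎

## 5. Convergence rates

### 5.1 Estimates on time windows

For a run, define
$$R(t)=\sum_{t_e>t}D_e,\qquad W(t)=R(t-1)-R(t+2),\qquad V(t)=\sum_{t-1<t_e\le t+2}|\Delta_e| .$$
By (14), $R(t)\le K$ for all $t$, and $R(t)\to0$.

Since $|v_e|\le|\tilde z_e|\le K$ and $\lambda_e\ge\lambda_0$,
$$p_e\ell_ev_e^2\le D_e,\qquad p_e\ell_e\tilde z_e^2\le KD_e. \tag{16}$$
The updates with times in $(t,T]$ have total length at most $n(T-t+1)$. So Cauchy–Schwarz gives
$$\sum_{t<t_e\le T}|\Delta_e|\le K\sqrt{(T-t+1)\big(R(t)-R(T)\big)}. \tag{17}$$
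In particular, $V(t)^2\le KW(t)$.

**Lemma 9.** *For $0\le t\le T$,*
$$G(p(t))\le KW(t), \tag{18}$$
$$\Gamma(p(T))+\eta\big(R(t)-R(T)\big)\le\Gamma(p(t))+KW(t). \tag{19}$$

*Proof.* Fix a good $j$, and consider its updates with times in $(t,t+2]$. Their total length lies in $[1,3]$. Each observes only price vectors within distance $V(t)$ of $p(t)$, so $|\tilde z_e-z_j(p(t))|\le KV(t)$. Each also has $p_e\ge(1-\lambda)^3p_j(t)$, because $1-\lambda\ell\ge(1-\lambda)^\ell$ for $\ell\in[0,1]$. Summing over these updates and using (16),
$$p_j(t)z_j(p(t))^2\le\sum_e\ell_e\,p_j(t)\big(2\tilde z_e^2+KV(t)^2\big)\le KW(t).$$
Summing over $j$ proves (18).

For (19), keep the same schedule and measures. Consider the path that starts at $p(t)$, uses the run's values $v_e$ when $t<t_e\le T$, and uses $v_e=0$ otherwise. It ends at $p(T)$.

For an update with $t<t_e\le T$, the observation along this path can differ from the true observation only if $t_e\le t+1$. In that case the difference is at most $KV(t)$. Since $1+Lv_e\ge1-\lambda L$, Proposition 6 and (13) give (19), with an error of at most $KV(t)^2\le KW(t)$. ∎

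### 5.2 Reaching a neighbourhood of the equilibria

The next lemma makes the pseudo-equilibrium argument of [1] uniform over all runs.

**Lemma 10.** *For every $\varepsilon_0>0$ there is a time $T_0$, independent of the run, such that $\Gamma(p(t))\le\varepsilon_0$ for all $t\ge T_0$.*

*Proof.* By Lemma 7, we can choose $\xi\in(0,1)$ such that distinct points of $Z$ are more than $3\xi$ apart, and every positive coordinate of a point of $Z$ is at least $3\xi$. Choose $A\ge4$ so large that
$$\min_jp_j(0)\,(1-\lambda)^T(1+\lambda_0\xi)^{(A-1)T-1}>\max_{p\in\mathcal K}\|p\|\qquad\text{for all }T\ge1. \tag{20}$$
Let $\varepsilon_1>0$ be small enough that $z$ changes by at most $\xi$ between points of $\mathcal K$ at distance at most $\varepsilon_1$.

Let $m$ be a positive integer. The intervals $(T-1,AT+2]$, for $T=A,A^2,\dots,A^m$, cover each time at most twice. So for one of these values of $T$,
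$$W(t)\le 2R(0)/m\le K/m\qquad\text{for all }t\in[T,AT].$$

The function $G$ is continuous on $\mathcal K$ and positive off $\Psi$. By (17) and (18), we can therefore take $m$ so large, independently of the run, that
$$V(t)\le\varepsilon_1\quad\text{and}\quad\operatorname{dist}(p(t),\Psi)\le\varepsilon_1\qquad\text{for all }t\in[T,AT].$$

Let $q(t)$ be a point of $\Psi$ nearest to $p(t)$. For $t,t'\in[T,AT]$ with $|t-t'|\le1$, we have $\|z(q(t))-z(q(t'))\|\le3\xi$. Hence $z(q(t))$ equals a single vector $\zeta\in Z$ throughout $[T,AT]$. Every update with $T<t_e\le AT$ then satisfies $|\tilde z_e-\zeta_{j(e)}|\le2\xi$.

Suppose that $\zeta_j>0$ for some $j$. Then every update of good $j$ in $(T,AT]$ multiplies its price by at least $1+\lambda_0\xi\ell_e\ge(1+\lambda_0\xi)^{\ell_e}$. These updates have total length at least $(A-1)T-1$. Also $p_j(T)\ge(1-\lambda)^Tp_j(0)$. By (20), the run would leave $\mathcal K$, which is impossible.

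Thus $\zeta\le0$, so $q(T)$ is an equilibrium and $\Gamma(p(T))\le K\varepsilon_1$. By (19),
$$\Gamma(p(t))\le K\varepsilon_1+K/m\qquad\text{for all }t\ge T.$$
Choose $\varepsilon_1$ small, then $m$ large, and set $T_0=A^m$. ∎

### 5.3 Proof of Theorem 1

The passage from Lemma 8 to rates follows the usual Łojasiewicz scheme (see [12]). We apply it to the tail sum $R$, because $\Gamma(p(t))$ need not be monotone.

**(a)** Take $\varepsilon_0$ from Lemma 8(b) and $T_0$ from Lemma 10. By (18),
$$\Gamma(p(t))\le KW(t)^{2/3}\qquad(t\ge T_0). \tag{21}$$
Let $T\to\infty$ in (19). Since $W$ is bounded, we get $R(t)\le KW(t)^{2/3}$ for $t\ge T_0$. Therefore $r_k=R(T_0-1+3k)$ satisfies
$$r_{k+1}^{3/2}\le K(r_k-r_{k+1}).$$

Suppose $r_{k+1}>0$. If $r_{k+1}\ge r_k/2$, then
$$r_{k+1}^{-1/2}-r_k^{-1/2}\ge\frac{r_k-r_{k+1}}{2r_k^{3/2}}\ge\frac1K.$$
Otherwise the same difference is at least $(\sqrt2-1)r_0^{-1/2}\ge1/K$. Hence $r_k\le K/k^2$, and so $R(t)\le K/t^2$ for $t\ge1$.

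For $t\ge2T_0$ we have
$$\int_{t/2}^tW(s)\,ds\le3R(t/2-1)\le K/t^2.$$
So some $s\in[t/2,t]$ has $W(s)\le K/t^3$. By (19) and (21),
$$\Gamma(p(t))\le\Gamma(p(s))+KW(s)\le K/t^2 .$$
Enlarging $K$ covers $1\le t\le 2T_0$. Lemma 8(a) gives the bound on the distance to $P^*$.

By (17), the total price movement during $(t,2t]$ is at most $Kt^{-1/2}$ for $t\ge1$. Summing over dyadic intervals shows that $p(t)$ converges to some $p^\infty\in P^*$, and that
$$\|p(t)-p^\infty\|\le Kt^{-1/2}. \tag{22}$$

**(b)** Suppose $p^\infty$ is nondegenerate. By Lemma 8(c) and (18), $\Gamma(p(t))=O(W(t))$ for all large $t$. Letting $T\to\infty$ in (19) gives a constant $K'$ such that, for all large $t$,
$$R(t+2)\le R(t)\le K'\big(R(t-1)-R(t+2)\big).$$
So $R$ decays exponentially. Hence so do $W$ and $\Gamma(p(t))$. Summing (17) over unit intervals gives the same conclusion for $\|p(t)-p^\infty\|$.

If all equilibria are nondegenerate, finitely many neighbourhoods from Lemma 8(c) cover the compact set $P^*$. By Lemma 10, every run stays in their union after a fixed time. The constants are then independent of the run.

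**(c)** Suppose $p^\infty_j=z_j(p^\infty)=0$. Assume for a contradiction that $\operatorname{dist}(p(t),P^*)=o(1/t)$. The function $z$ is Lipschitz on $\mathcal K$ and constant on $P^*$, so $z_j(p(t))=o(1/t)$. The updates of good $j$ therefore have $v_e=o(1/t_e)$. Consequently
$$\log p_j(t)\ge\log p_j(0)-K\sum_{j(e)=j,\ t_e\le t}\ell_e|v_e|=-o(\log t).$$
This contradicts the bound $p_j(t)\le Kt^{-1/2}$ from (22). Hence $\limsup t\operatorname{dist}(p(t),P^*)>0$. The claim for $\Gamma$ follows from Lemma 8(a). ∎

### 5.4 Proof of Corollary 2

In a Leontief market, $\mathcal K$ is simply the sublevel set of $\phi$ at $p(0)$. Let $\bar z\ge1$ bound all excess demands on $\mathcal K$, and take $\gamma>0$ with $\exp(\gamma\bar z)\le3/2$. For every $z\in[-1,\bar z]$,
$$\exp(\gamma z)=1+\lambda'\min\{z,1\}\qquad\text{for some }\lambda'\in[1-\exp(-\gamma),\,1/2].$$
So, while the prices lie in $\mathcal K$, the entropic updates have the form (2) with $b=1$, $L=1$, $\lambda_0=1-\exp(-\gamma)$ and $\lambda=1/2$. By (14) and induction, the prices never leave $\mathcal K$. The process is therefore a run, and Theorem 1 applies. ∎
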